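\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\D{\mathcal{D}}
\def\Rs{\mathcal{R}}
\def\Oe{\Omega_{\e,\eta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}

\begin{document}

\title{The Sharp Range of $W^{1,p}$ Estimates\\ in Non-Periodically Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the operators $-\Delta-\gamma\nabla\dv$, $0\le\gamma\le\infty$, which run from the Laplacian to the Stokes operator. The domain may be bounded or unbounded and has holes of size $\e\eta$ at mutual distance of order $\e$. No periodicity is assumed. We find the exact order in $\e$ and $\eta$ of the constants in the $W^{1,p}$ estimates. For bounded $\gamma$ the result holds for all $1<p<\infty$. It holds uniformly in $\gamma$, and in particular for the Stokes equations, when $|\frac12-\frac1p|<\frac1{2K}$, where $K$ measures the large-scale contrast in the resistance of the holes. This range is optimal, endpoints included, for every $K$ and in every dimension.
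\end{abstract}

\section{Introduction}

This paper is about the Dirichlet problem
\begin{equation}\label{DP}
\left\{\aligned
-\Delta u-\gamma\nabla\dv u&=F+\dv f&\quad&\text{in }\Oe,\\
u&=0&&\text{on }\partial\Oe,
\endaligned\right.
\end{equation}
for a vector field $u$ in a perforated domain $\Oe\subset\R^d$, where $d\ge2$ and $\e,\eta\in(0,1]$. The parameter $\gamma$ lies in $[0,\infty]$. For $\gamma=0$ we have $d$ copies of Laplace's equation, and for $0<\gamma<\infty$ the Lam\'e system. For $\gamma=\infty$ we read \eqref{DP} as the Stokes equations $-\Delta u+\nabla\pi=F+\dv f$, $\dv u=0$. Let $A_p,B_p,C_p,D_p$ be the best constants for which the energy solution satisfies
\begin{equation}\label{W1p}
\|\nabla u\|_{p}\le A_p\|f\|_{p}+B_p\|F\|_{p},\qquad
\|u\|_{p}\le C_p\|f\|_{p}+D_p\|F\|_{p}
\end{equation}
for all data in $L^2\cap L^p(\Oe)$. The problem is symmetric, so $A_p=A_{p'}$, $B_p=C_{p'}$ and $D_p=D_{p'}$.

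For Laplace's equation the case $\eta=1$ goes back to Masmoudi \cite{Ma}. Shen \cite{S} treated all $\eta$ and non-periodic holes, with a loss of $\eta^{-\delta}$ in the gradient bounds. The loss was removed by Shen and Wallace \cite{SW} for periodic holes, and by Righi and Shen \cite{RS} for non-periodic holes in bounded domains. The paper \cite{S} asks for an extension to the Stokes equations. For the periodically perforated whole space this was done by Shen \cite{SD} when $\eta=1$ and by Wallace \cite{W} for small $\eta$. We answer the question in the non-periodic setting of \cite{S}, bounded domains included. The range of $p$ now depends on the holes, and we determine how.

Let $Y=[-1/2,1/2]^d$. Let $T_k\subset Y$, $k\in\Z^d$, be closures of domains with uniform $C^1$ boundaries; that is, the boundary charts have a common radius and a common modulus of continuity. As in \cite{S} we require that $Y\setminus T_k$ be connected, that $B(0,c_0)\subset T_k$, and that $\dist(T_k,\partial Y)\ge c_0$. As in \cite{RS} we also allow shifts $x_k$, subject to $x_k+\max(\eta,\frac12)Y\subset Y$. The cells and the holes are
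$$Y_k=\e(k+Y),\qquad H_k=\e(k+x_k+\eta T_k).$$
Let $\Omega$ be $\R^d$ or a bounded $C^1$ domain, and let $\Oe$ be $\Omega$ minus the holes of the cells contained in $\Omega$. By the \emph{geometry} we mean $d$, $c_0$, $\Omega$ and the $C^1$ character of $\{T_k\}$. Put
$$
\kappa=\begin{cases}\eta^{\frac{d-2}2},&d\ge3,\\ (1+|\ln\eta|)^{-\frac12},&d=2,\end{cases}
\qquad \sigma=\frac\e\kappa,\qquad
s=\begin{cases}\sigma,&\Omega=\R^d,\\ \min(\sigma,1),&\Omega\text{ bounded},\end{cases}
$$
and, for $p>2$,
$$
\beta_p=\kappa^2\eta^{1-d+\frac dp},\qquad
\Theta_p=1+\beta_p\frac s\e,\qquad
\lambda_p=\begin{cases}|\ln\eta|^{1-\frac1d},&p=d,\\0,&p\ne d.\end{cases}
$$

Let $Q$ be a cube made of $N^d$ cells; we call it an $N$-block. Consider the divergence-free fields $v\in H^1(Q;\R^d)$ that vanish on every $H_k\subset Q$. Two symmetric matrices are defined by minimizing over such fields:
$$
M_-(Q)\xi\cdot\xi=\min\Big\{\fint_Q|\nabla v|^2:\ \fint_Qv=\xi\Big\},\qquad
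M_+(Q)\xi\cdot\xi=\min\Big\{\fint_Q|\nabla v|^2:\ v=\xi\text{ on }\partial Q\Big\}.
$$
A competitor for the second problem has mean $\xi$, so $M_-\le M_+$. Given $K\ge1$ and $N\ge 1$, we shall use the condition that, for some positive definite symmetric matrix $M$,
\begin{equation}\label{CK}
K^{-1}M\le M_-(Q)\le M_+(Q)\le KM\qquad\text{for every $N$-block }Q .
\end{equation}
It does not depend on $\e$. The \emph{contrast} of the holes is the infimum of those $K$ for which \eqref{CK} holds with some $N$.

\begin{thm}\label{main-1}
Let $d\ge2$ and $2<p<\infty$. Suppose that either
\begin{enumerate}
\item[\rm(a)] $0\le\gamma\le\gamma_0<\infty$; or
\item[\rm(b)] $0\le\gamma\le\infty$, condition \eqref{CK} holds, and $\frac12-\frac1p<\frac1{2K}$.
\end{enumerate}
Then
\begin{equation}\label{main-est}
\aligned
A_p=A_{p'}&\approx\Theta_p+\lambda_p,&\qquad B_p=C_{p'}&\approx s\,\Theta_p,\\
C_p=B_{p'}&\approx s,&D_p=D_{p'}&\approx s^2 .
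\endaligned
\end{equation}
The upper bounds hold for all $\e,\eta\in(0,1]$. So do the lower bounds, provided that $\e\le\e_0$ when $\Omega$ is bounded. The implicit constants and $\e_0>0$ depend only on $p$, on the geometry, and on $\gamma_0$ in case {\rm(a)} or $K,N$ in case {\rm(b)}.
\end{thm}

If $d\ge3$ and $s=\sigma$, the four quantities are of order $\eta^{-d(\frac12-\frac1p)}$, $\e\eta^{1-d+\frac dp}$, $\e\eta^{1-\frac d2}$ and $\e^2\eta^{2-d}$. The case $\gamma=0$ contains Theorems 1.1 and 1.2 of \cite{S} with $\delta=0$. In that case the upper bounds are those of \cite{SW,RS}, except that a logarithmic term is removed from $B_d$. The lower bounds now hold for every arrangement of the holes, and they settle the exponent $p=d$ left open in \cite{RS}.

The main point is case (b). The next theorem explains its hypothesis. For $T\subset O$, let $\capa(T,O)\xi\cdot\xi$ be the infimum of $\int|\nabla w|^2$ over divergence-free $w\in H_0^1(O;\R^d)$ with $w=\xi$ on $T$. If $d\ge3$, then $\capa(T,\R^d)$ is the Stokes resistance matrix of $T$.

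\begin{thm}\label{main-2}
Condition \eqref{CK} holds in the following cases.
\begin{enumerate}
\item[\rm(i)] For all holes and all $\eta$, with $N=1$ and some $K$ depending only on the geometry.
\item[\rm(ii)] If $d=2$: for all holes, with $N=1$ and any given $K>1$, once $\eta$ is small.
\item[\rm(iii)] If $d\ge3$, and the averages of $\capa(T_k,\R^d)$ over $N$-blocks lie between $K_1^{-1}M_1$ and $K_1M_1$ for some matrix $M_1$: with any given $K>K_1$, once $\eta$ is small.
\item[\rm(iv)] If $T_k$ and $x_k$ do not depend on $k$: for all $\eta$, with any given $K>1$ and some $N$ independent of $\eta$.
\end{enumerate}
\end{thm}

Thus the sharp estimates for the Stokes equations always hold for $p$ near $2$. They hold for every $p$ if the holes are periodic, also in bounded $C^1$ domains. They hold for every $p$ and $\eta\le\eta_0(p)$ for arbitrary holes in the plane, and for arbitrarily shifted copies of one hole in higher dimensions. In general, however, the restriction on $p$ is necessary.

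\begin{thm}\label{main-3}
Let $\gamma=\infty$, $\Omega=\R^d$, $x_k=0$ and $0<b_1<b_2\le\frac14$. Suppose that each $T_k$ is a ball centered at $0$ of radius $b_1$ or $b_2$, and that every finite pattern of the two radii occurs somewhere in $\Z^d$. Let $K$ be the contrast, and let $1<p<\infty$. Then each of $A_p,B_p,C_p,D_p$ is finite if and only if
$$\Big|\frac12-\frac1p\Big|<\frac1{2K}.$$
For each $\eta$, every value $K>1$ is obtained from suitable radii. For fixed radii, $K^2\to(b_2/b_1)^{d-2}$ as $\eta\to0$.
\end{thm}

The assumption on patterns holds almost surely when the radii are chosen by tossing a coin. So the literal analogue of \cite[Theorem 1.1]{S} for the Stokes equations is false for every $p\neq2$, whatever dependence on $\eta$ is allowed. Of course, a particular arrangement may have a wider range than its contrast guarantees.

We now outline the proof of Theorem \ref{main-1}. As in \cite{SW,RS}, an estimate in a single cell reduces it to an $L^p$ bound for the cell averages of the energy. We obtain this bound by the real-variable method \cite{CP,SB}, applied on three ranges of scales. Below $\sigma$ the holes are a perturbation. Above $(1+\gamma)^{1/2}\sigma$ they force solutions to decay. In between, the flow obeys Darcy's law, but without periodicity there is no single effective equation. We show instead that on each ball some mollification of the solution nearly solves a Darcy equation, with a measurable coefficient that depends on the solution and obeys the bounds in \eqref{CK}. The range of $p$ is then the optimal range in Meyers' theorem \cite{Me}.

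The matrices $M_\pm$ are modeled on the subadditive quantities of quantitative homogenization \cite{AKM}. Compactness arguments were applied to the regularity of periodic Darcy flows in \cite{SD}. The optimal Meyers exponent is not our result; its sources are given in Section \ref{sec-D}.

\section{Local estimates}

We write $(v)_E=\fint_Ev$, $[v]_{p,E}=(\fint_E|v|^p)^{1/p}$ and $[v]_E=[v]_{2,E}$. The solution and the data in \eqref{DP} are extended by zero. Constants hidden in $\lesssim$ and $\approx$ never depend on $\e$, $\eta$ or $\gamma$.

Put $\D u=(\nabla u,\gamma^{1/2}\dv u)$, and let $V(O)$ be the space of fields in $H^1(\R^d;\R^d)$ that vanish a.e.\ outside $O$. If $\gamma=\infty$, we put $\D u=\nabla u$ and keep only the divergence-free fields in $V(O)$. The weak form of the system in $O$ is
\begin{equation}\label{weak}
\int\D u\cdot\D\varphi=\int (F\cdot\varphi-f\cdot\nabla\varphi),\qquad\varphi\in V(O).
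\end{equation}
We use Bogovskii's solution of the divergence equation freely \cite{G}.

Let $Y_k'=\e(k+x_k+\eta Y)$, so that $H_k\subset Y'_k\subset Y_k$. By \emph{cell coordinates} we mean that $\e$ has been scaled to $1$ and that the center of $Y'_k$ is the origin. Then $B(0,\frac14)\subset Y_k$. In these coordinates, if $E\supset Y_k'$ is a ball or a cube of unit size, the usual potential estimate gives
\begin{equation}\label{pot}
|(v)_{Y_k'}-(v)_E|\lesssim\int_E(\eta+|y|)^{1-d}|\nabla v|\,dy\lesssim\kappa^{-1}\|\nabla v\|_{L^2(E)} .
\end{equation}
This yields the Poincar\'e inequality $[v]_{Y_k}\lesssim\sigma[\nabla v]_{Y_k}$ for $v$ vanishing on $H_k$. If $Y_k\not\subset\Omega$ and $v=0$ outside $\Omega$, then $[v]_{Y_k}\lesssim\e[\nabla v]_{3Y_k}$. Hence, for $v\in H_0^1(\Oe)$,
\begin{equation}\label{P}
[v]_{Y_k}\lesssim\sigma[\nabla v]_{3Y_k},\qquad\|v\|_2\lesssim s\|\nabla v\|_2 .
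\end{equation}

Fix $\eta_1=1/(100d)$. For $\eta\le\eta_1$ and $\xi\in\R^d$ define, in cell coordinates,
\begin{equation}\label{hxi}
h_\xi=\dv\Big\{\chi\Big(\frac{\ln(4|x|)}{\ln(4d\eta)}\Big)\frac{\xi\otimes x-x\otimes\xi}{d-1}\Big\},
\end{equation}
where $\chi$ is smooth, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. This field is divergence-free, equals $\xi$ on $Y_k'$, vanishes for $|x|\ge\frac14$, and satisfies $|\nabla h_\xi|\lesssim|\xi|/(|x||\ln\eta|)$.

The next two lemmas are versions of the restriction operator and the pressure extension of Tartar and Allaire \cite{T,A}.

\begin{lemma}\label{lem-R}
There is a linear map $E_k:H^1(Y'_k;\R^d)\to H_0^1(Y_k;\R^d)$ such that $E_k\psi=\psi$ on $H_k$,
\begin{gather}
\dv E_k\psi=-\frac{\mathbf 1_{Y_k'\setminus H_k}}{|Y_k'\setminus H_k|}\int_{H_k}\dv\psi\quad\text{in }Y_k\setminus H_k,\label{E-div}\\
\|\nabla E_k\psi\|_2\lesssim\|\nabla\psi\|_{L^2(Y_k')}+\sigma^{-1}|Y_k|^{1/2}|(\psi)_{Y_k'}|.\label{E-est}
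\end{gather}
If $\eta\le\eta_1$, then $E_k\psi$ vanishes for $|x|\ge\frac14$ in cell coordinates.
\end{lemma}

\begin{proof}
Use cell coordinates. Take $\theta\in C_0^\infty(Y_k')$ with $\theta=1$ on $H_k$ and $|\nabla\theta|\lesssim\eta^{-1}$. Put $E_k'\psi=\theta\psi-b$, where $b\in H_0^1(Y_k'\setminus H_k)$ solves $\dv b=\dv(\theta\psi)-(\dv(\theta\psi))_{Y_k'\setminus H_k}$. The Bogovskii constant is uniform, because the sets $Y\setminus T_k$ are connected and uniformly Lipschitz. Then $E'_k$ satisfies \eqref{E-div}, and
\begin{equation}\label{E'}
\|\nabla E'_k\psi\|_2\lesssim\|\nabla\psi\|_{L^2(Y_k')}+\eta^{\frac d2-1}|(\psi)_{Y_k'}| .
\end{equation}
If $d\ge3$ or $\eta>\eta_1$, take $E_k=E_k'$. Otherwise take $E_k\psi=E_k'(\psi-\xi)+h_\xi$ with $\xi=(\psi)_{Y_k'}$.
\end{proof}

By \eqref{E-div}, $E_k$ and $E'_k$ preserve divergence-free fields, and \eqref{E-est} also holds with $\D$ in place of $\nabla$. Let $\Rs\psi=\psi-\sum E_k\psi$, the sum being over the cells in $\Omega$. By \eqref{pot} and \eqref{E-est},
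\begin{equation}\label{R-est}
[\nabla\Rs\psi]_{Y_k}+\sigma^{-1}[\Rs\psi]_{Y_k}\lesssim[\nabla\psi]_{Y_k}+\sigma^{-1}[\psi]_{Y_k}.
\end{equation}
Below, $r_\Omega$ is a small radius determined by the charts of $\partial\Omega$, and $r_\Omega=\infty$ if $\Omega=\R^d$. A pressure is always extended to $H_k$ by its mean over $Y_k'\setminus H_k$.

\begin{lemma}\label{lem-pr}
There is $a_0=a_0(d)$ with the following property. If $B$ is a ball of radius $r\in[\e,r_\Omega]$ and $-\Delta u+\nabla\pi=F+\dv f$ in $a_0B\cap\Oe$, then
$$\inf_{c\in\R}\|\pi-c\|_{L^2(B\cap\Omega)}\lesssim(1+r/\sigma)\big\||\nabla u|+|f|+\sigma|F|\big\|_{L^2(a_0B)}.$$
\end{lemma}

\begin{proof}
Choose $D\subset\Omega$ of diameter $\lesssim r$ containing $B\cap\Omega$, either a ball or the part of $\Omega$ in a coordinate cylinder. Take $\psi\in H_0^1(D)$ with $\dv\psi=\pi-(\pi)_D$ and $\|\nabla\psi\|_2+r^{-1}\|\psi\|_2\lesssim\|\dv\psi\|_2$. By \eqref{E-div} and the definition of the extension,
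$$\|\pi-(\pi)_D\|^2_{L^2(D)}=\int_{\Oe}\pi\dv\Rs\psi=\int\big((\nabla u+f)\cdot\nabla\Rs\psi-F\cdot\Rs\psi\big).$$
Now use \eqref{R-est}.
\end{proof}

\begin{lemma}\label{lem-reg}
Let $B$ be a ball of radius $r$. Let $O=\Omega$ and $r\le r_\Omega$, or $O=\Oe$ and $r\le c\e\eta$. Suppose that $u$ solves the system in $2B\cap O$ and vanishes in $2B\setminus O$. If $2\le p,t<\infty$ and $\frac1t\le\frac1p+\frac1d$, then
$$[\D u]_{p,B}\lesssim[\D u]_{2B}+[f]_{p,2B}+r[F]_{t,2B}.$$
\end{lemma}

\begin{proof}
For $\gamma$ in a bounded interval this is the known estimate for elliptic systems in $C^1$ domains \cite{BW}. So let $\gamma\ge\gamma_1$, with $\gamma_1\ge1$ large. By scaling and covering we may assume that $r=1$ and that $\frac32B\cap O\subset D\subset2B\cap O$ for a domain $D$ with controlled $C^1$ character. Consider
$$-\Delta v+\nabla q=F+\dv f,\qquad\dv v+\gamma^{-1}q=b\quad\text{in }D,\qquad v=0\quad\text{on }\partial D,$$
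with $q$ and $b$ of mean zero. For $\gamma=\infty$ it has a unique solution, with $\|\nabla v\|_p+\|q\|_p\lesssim\|F\|_t+\|f\|_p+\|b\|_p$ \cite[Theorem 2.4]{DK}. A Neumann series gives the same for $\gamma\ge\gamma_1$.

Let $\pi$ be the pressure of $u$, so that $\pi=-\gamma\dv u$ if $\gamma<\infty$, and let $c=(\pi)_D$. Then $[\pi-c]_D\lesssim[\nabla u]_D+[f]_D+[F]_D$, and $\dv u+\gamma^{-1}(\pi-c)$ is the constant $(\dv u)_D$. Multiply $(u,\pi-c)$ by a cut-off function, first subtracting the mean of $u$ in the interior case, and apply the estimate above. Each application gains one Sobolev exponent. After finitely many steps, $\nabla u$ and $\pi-c$ satisfy the required bound in $L^p(B\cap O)$. Finally, $\gamma^{1/2}|\dv u|\le|\pi-c|+\gamma^{-1/2}|c|$ and $\gamma^{-1/2}|c|\le[\D u]_D$.
\end{proof}

The following two-sided estimate extends the upper bound for Laplace's equation in \cite[Theorem 6.1]{SW}.

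\begin{lemma}\label{lem-cell}
Let $u$ solve \eqref{DP}, and let $2<p<\infty$. Put
$$J=[\D u]_{3Y_k}+[f]_{p,3Y_k}+\e[F]_{p,3Y_k},\qquad\mathcal E=(1+\beta_p)J+\lambda_p[f]_{p,3Y_k}.$$
Then
\begin{gather}
[\nabla u]_{p,Y_k}+\mathcal E\approx\beta_p\e^{-1}[u]_{Y_k}+\mathcal E,\label{cell-1}\\
[u]_{p,Y_k}\lesssim[u]_{Y_k}+\e J.\label{cell-2}
\end{gather}
\end{lemma}

\begin{proof}
Use cell coordinates. For $d=2$, \eqref{cell-2} is Sobolev's inequality. For $d\ge3$ it follows from Sobolev's inequality and \eqref{cell-1} with an exponent $t$ slightly below $\min(p,d)$, since $\beta_t\le1$ and $\lambda_t=0$. It remains to prove \eqref{cell-1}.

If $\eta>\eta_1$ or $Y_k\not\subset\Omega$, then $[\nabla u]_{p,Y_k}+[u]_{Y_k}\lesssim J$ by Lemma \ref{lem-reg} and Poincar\'e's inequality, and we are done. In the remaining case let $B=B(0,\frac14)$. Lemma \ref{lem-reg} gives $\|\nabla u\|_{L^p(Y_k\setminus\frac14B)}\lesssim J$.

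Let $h$ solve the system in all of $B$, with the same $F,f$ and with $w=h-u\in V(B)$. By the energy estimate and Lemma \ref{lem-reg}, $\|\D h\|_{L^2(B)}+\|\D h\|_{L^p(\frac12B)}\lesssim J$. Put $\xi=(h)_{Y_k'}$. We claim that
\begin{equation}\label{xi}
\beta_p[u-\xi]_{Y_k}\lesssim\mathcal E .
\end{equation}
Indeed, $[u-(h)_{\frac12B}]_{Y_k}\lesssim J$. If $p\ne d$, then \eqref{pot} and H\"older's inequality give $|\xi-(h)_{\frac12B}|\lesssim\max(1,\eta^{1-\frac dp})J$, which suffices. If $p=d$, then $\beta_p=1$. Split $h$ into the solution in $V(B)$ with datum $f$ alone, and a remainder. By \eqref{pot} the first part contributes at most $C\lambda_d[f]_{d,3Y_k}$. The remainder has gradient in $L^{2d}(\frac12B)$ by Lemma \ref{lem-reg}, and contributes at most $CJ$. This proves \eqref{xi}.

The field $w$ is orthogonal to $V(B\setminus H_k)$, so it has the least energy among the fields in $V(B)$ that equal $h$ on $H_k$. Write $w=w_\xi+\tilde w$, where $w_\xi$ and $\tilde w$ are the minimizers with values $\xi$ and $h-\xi$ on $H_k$. Lemma \ref{lem-R}, and Poincar\'e's inequality for $\xi-w_\xi$, give
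\begin{equation}\label{w}
\|\D w_\xi\|_2\approx\kappa|\xi|,\qquad\|\D\tilde w\|_2\lesssim\|\D h\|_{L^2(Y_k')}\lesssim\eta^{\frac d2-\frac dp}J .
\end{equation}

\emph{Lower bound.} The field $E_k'\xi$ is divergence-free and supported in $Y_k'$, and $w_\xi-E_k'\xi\in V(B\setminus H_k)$. By \eqref{E'},
$$\kappa^2|\xi|^2\lesssim\|\D w_\xi\|_2^2=\int\nabla w_\xi\cdot\nabla E_k'\xi\lesssim\eta^{\frac d2-1}|\xi|\,\|\nabla w_\xi\|_{L^2(Y_k')}.$$
Since $w_\xi=h-u-\tilde w$, the last norm is at most $C\eta^{\frac d2-\frac dp}([\nabla u]_{p,Y_k}+J)$. Thus $\beta_p|\xi|\lesssim[\nabla u]_{p,Y_k}+J$.

\emph{Upper bound.} Suppose that $u=v_1+v_2$, where $v_2$ solves the homogeneous system in $\{d\eta<|x|<\frac18\}$. Cover $\frac14B$ by balls of radius $c\eta$. Apply Lemma \ref{lem-reg} to $u$ on those that meet $B(0,2d\eta)$, and to $v_2$ on the others. Summing, and using $\ell^2\subset\ell^p$, we get
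\begin{equation}\label{cover}
\|\nabla u\|_{L^p(\frac14B)}\lesssim J+\|\D v_1\|_{L^p(\frac12B)}+\eta^{\frac dp-\frac d2}\|\D v_2\|_{L^2(B)} .
\end{equation}
If $d\ge3$, take $v_1=h$ and $v_2=-w$. By \eqref{w} the right side is at most $C(J+\beta_p|\xi|)$.

If $d=2$, we first remove a multiple of the fundamental solution. With $\theta=\gamma/(2+\gamma)\in[0,1]$, let
$$z=\frac1{|\ln\eta|}\Big(-\xi\ln|x|+\theta\frac{(x\cdot\xi)x}{|x|^2}\Big),\qquad\Sigma=\nabla z-\frac{2\theta\,x\cdot\xi}{|\ln\eta|\,|x|^2}\,I .$$
Away from $0$ we have $\dv\Sigma=0$ and $|\Sigma|+|\D z|\lesssim\kappa^2|\xi|/|x|$. Also $\D z\cdot\D\varphi=\Sigma\cdot\nabla\varphi$ for $\varphi\in V(B)$. Moreover $|z-\xi|\lesssim\kappa^2|\xi|$ on $\mathcal A_1=\{\eta<|x|<2\eta\}$, and $|z|\lesssim\kappa^2|\xi|$ on $\mathcal A_2=\{\frac18<|x|<\frac14\}$.

Let $\chi$ be a radial cut-off that passes from $0$ to $1$ across $\mathcal A_1$ and back to $0$ across $\mathcal A_2$. Define $\tilde z\in V(B)$ to be $\xi$ for $|x|\le\eta$, $\xi+\chi(z-\xi)-b_1$ on $\mathcal A_1$, $z$ between the annuli, and $\chi z-b_2$ on $\mathcal A_2$. Here $b_i\in H_0^1(\mathcal A_i)$ are the Bogovskii solutions of $\dv b_1=\nabla\chi\cdot(z-\xi)$ and $\dv b_2=\nabla\chi\cdot z$; the right sides are odd, so they have mean zero. Then $\dv\tilde z=\chi\dv z$, and
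$$\|\D\tilde z\|_p\lesssim\beta_p|\xi|,\qquad\|\D\tilde z\|_{L^2(\mathcal A_1\cup\mathcal A_2)}\lesssim\kappa^2|\xi|.$$
Let $\varphi=\tilde z-w_\xi\in V(B\setminus H_k)$. Since $\int\Sigma\cdot\nabla(\chi\varphi)=0$,
$$\|\D\varphi\|_2^2=\int\D\tilde z\cdot\D\varphi=\int_{\mathcal A_1\cup\mathcal A_2}\big(\D\tilde z\cdot\D\varphi-\Sigma\cdot\nabla(\chi\varphi)\big)\lesssim\kappa^2|\xi|\,\|\D\varphi\|_2 .$$
In the last step we used $[\varphi]_{\mathcal A_i}\lesssim\|\nabla\varphi\|_2$, which holds because $\varphi$ vanishes on $H_k$ and on $\partial B$. Now \eqref{cover} with $v_1=h-\tilde z$ and $v_2=\varphi-\tilde w$ again gives the bound $C(J+\beta_p|\xi|)$. Together with \eqref{xi}, the two bounds prove \eqref{cell-1}.
\end{proof}

\section{Approximation by Darcy's law}\label{sec-D}

We need the optimal exponent in Meyers' theorem. In the plane it is due to Astala \cite{As} and to Leonetti and Nesi \cite{LN}. In general it follows from a Burkholder-type inequality for div-curl pairs; see \cite{IS} for this connection. Agazzi et al.\ \cite{Ag} recently determined the norm of the planar Beurling--Ahlfors transform by means of a constrained projection. They also announced the extension to higher dimensions, with its consequences for elliptic equations. We claim no novelty for the next two lemmas, and we prove them only so as not to rely on an announcement. The argument uses an obstacle problem, in the spirit of \cite{Ag} and of the weak-type estimate in \cite{OSS}.

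\begin{lemma}\label{lem-B}
Let $2<q<\infty$, and let $X,E\in L^q(\R^d;\R^d)$, where $\dv X=0$ and $E$ is a gradient. Put $z=X+E$ and $w=X-E$. Then
$$\int(|z|+|w|)^q\le q\int(|z|+|w|)^{q-1}|w| .$$
\end{lemma}

\begin{proof}
By density we may assume that $X$ and the potential of $E$ are smooth and compactly supported. We regard them as functions on a large torus. Then $z$ has mean zero and $w=Sz$, where $S=I-2\nabla\Delta^{-1}\dv$ is an isometry of $L^2$ and is bounded on $L^4$.

Fix $\mu>0$ and $t\in(0,1)$. There is a solution $(u_t,a_t)$ of
$$\mu u_t-\Delta u_t=z-a_t,\qquad a_t=(1-|Sa_t|)_+\frac{(1-t)u_t}{|u_t|+t}.$$
Indeed, for given $u_t\in L^2$ the second equation is solved by contraction in $L^2$. Its solution depends continuously on $u_t$ and satisfies $|a_t|\le1$. Schauder's theorem then applies to the first equation.

Along a sequence $t\to0$ we have $u_t\to u$ weakly in $H^2$ and a.e., and $a_t\to a$, $b_t:=Sa_t\to b=Sa$ weakly in $L^4$. Note that $|a|\le1$ and $a\cdot u\ge0$. The field $a_t+b_t$ is divergence-free and $a_t-b_t$ is a gradient. By the div-curl lemma, $|a_t|^2-|b_t|^2\to|a|^2-|b|^2$ weakly in $L^2$.

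Put $z_\mu=z-\mu u$, $w_\mu=Sz_\mu$ and $\mathcal U=\{u\ne0\}$. Then $a=z_\mu+\Delta u$ and $b=w_\mu+\Delta u-2\nabla\dv u$. Since $\nabla^2u=0$ a.e.\ off $\mathcal U$, we have $(a,b)=(z_\mu,w_\mu)$ and $|z_\mu|\le1$ there. On $\mathcal U$ we use
$$|a_t|^2-|b_t|^2\le2(1-|b_t|)_+-1,\qquad(1-|b_t|)_+-a_t\cdot\frac u{|u|}\to0\quad\text{a.e.}$$
We also have Kato's inequality $\int_{\mathcal U}\Delta u\cdot u/|u|\le0$, obtained by testing $\Delta u$ with $u/(|u|^2+\nu)^{1/2}$ and letting $\nu\to0$. Hence
$$\int_{\mathcal U}(|a|^2-|b|^2)\le\int_{\mathcal U}\Big(2a\cdot\frac u{|u|}-1\Big)\le\int_{\mathcal U}(2|z_\mu|-1).$$
Since $S$ is an isometry, the left side equals $\int_{\mathcal U}(|z_\mu|^2-|w_\mu|^2)$. Therefore
$$\int_{\mathcal U}(|z_\mu|+|w_\mu|-1)(1+|w_\mu|-|z_\mu|)\ge0 .$$
The integrand is nonpositive where $|z_\mu|+|w_\mu|\le1$, and it is nonnegative on $\{|z_\mu|+|w_\mu|>1\}\setminus\mathcal U$. So $\mathcal U$ may be replaced by $\{|z_\mu|+|w_\mu|>1\}$.

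Next, $\mu\|u\|_2^2+\|\nabla u\|_2^2\le\int z\cdot u\le C\|\nabla u\|_2$, so $\mu u\to0$ in $L^2$ as $\mu\to0$. Passing to the limit and using homogeneity, we obtain
$$\int(|z|+|w|-\tau)_+(\tau+|w|-|z|)\ge0\qquad\text{for all }\tau>0 .$$
Multiply by $\tau^{q-3}$ and integrate in $\tau$. With $\varrho=|z|+|w|$ the result is $(q-2)\int\varrho^q\ge q\int\varrho^{q-1}(\varrho-2|w|)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem-M}
Let $A(x)$ be symmetric and measurable, with $K^{-1}I\le A\le KI$, and let $2<q<2K/(K-1)$. If $\dv(A\nabla P)=\dv b$ in $\R^d$, with $\nabla P\in L^2$ and $b\in L^2\cap L^q$, then
\begin{equation}\label{M-1}
\|\nabla P\|_q\le C\|b\|_q .
\end{equation}
If $\dv(A\nabla P)=0$ in $2B$, then
\begin{equation}\label{M-2}
[\nabla P]_{q,B}\le C[\nabla P]_{2B}.
\end{equation}
Here $C=C(d,q,K)$. For any $q>2$, \eqref{M-1} implies \eqref{M-2}.
\end{lemma}

\begin{proof}
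By approximation we may assume that $A-I$ and $b$ are smooth with compact support, so that $\nabla P\in L^q$. Apply Lemma \ref{lem-B} with $E=\nabla P$ and $X=AE-b$. We have $|w|\le\frac{K-1}{K+1}|z|+2|b|$, and hence $|w|\le\frac{K-1}{2K}(|z|+|w|)+2|b|$. Since $q\frac{K-1}{2K}<1$, absorption and H\"older's inequality give \eqref{M-1}.

By interpolation, \eqref{M-1} holds for all exponents in $[2,q]$. If $P$ is a local solution and $\chi$ a cut-off, then $\dv(A\nabla(\chi P))=\dv(PA\nabla\chi)+A\nabla P\cdot\nabla\chi$. The last term has mean zero, so it is the divergence of a compactly supported field with one more derivative. Finitely many applications of \eqref{M-1} and Sobolev's inequality give \eqref{M-2}.
\end{proof}

We return to the Stokes equations. Poincar\'e's inequality and the competitor $\xi-\sum E_k\xi$ show that
\begin{equation}\label{M-size}
\sigma^{-2}I\lesssim M_-(Q)\le M_+(Q)\lesssim\sigma^{-2}I
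\end{equation}
for every block. So if $\sigma=1$, the matrix $M$ in \eqref{CK} is bounded above and below. Define
$$\mathcal C(M)=\big\{(U,M'U):\ U\in\R^d,\ M'\text{ symmetric},\ K^{-1}M\le M'\le KM\big\}.$$
Fix a radial mollifier $\zeta\ge0$ supported in $B(0,1)$, and let $\zeta_\rho=\rho^{-d}\zeta(\cdot/\rho)$.

\begin{lemma}\label{lem-lim}
Let $\omega_n$ be translates of perforated whole spaces, with $\sigma=1$ and a common geometry. Let $\rho_n\to\infty$, let $O$ be a ball or $\R^d$, and let $F\in L^2(O)$. Suppose that $(v_n,\pi_n)$ solves the Stokes equations with force $F(\cdot/\rho_n)$ in $\rho_nO\cap\omega_n$, that $v_n=0$ on the holes, and that $(\nabla v_n)(\rho_n\cdot)$ is bounded in $L^2(O)$. Then, along a subsequence,
$$v_n(\rho_n\cdot)\rightharpoonup U,\qquad(\nabla\zeta*\pi_n)(\rho_n\cdot)\rightharpoonup\nabla\Pi\qquad\text{in }L^2_{\rm loc}(O),$$
where $\dv U=0$ and $\Pi\in H^1_{\rm loc}(O)$.

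Suppose in addition that $O'\subset O$ is open, and that the inequalities in \eqref{CK} hold for the $N$-blocks in $\rho_nO'$, with matrices $M_n\to M>0$. Then $(U,F-\nabla\Pi)\in\mathcal C(M)$ a.e.\ in $O'$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, and by Lemma \ref{lem-pr} on balls of radius $2$, the functions $v_n$, $\nabla\zeta*\pi_n$ and $\pi_n-\zeta*\pi_n$, evaluated at $\rho_nx$, are bounded in $L^2_{\rm loc}(O)$. This gives the first assertion. By Rellich's theorem it also gives $\Pi_n:=\rho_n^{-1}\pi_n(\rho_n\cdot)-c_n\to\Pi$ strongly in $L^2_{\rm loc}$, for suitable constants $c_n$.

Put $X=F-\nabla\Pi$, and let $0\le\phi\in C_0^\infty(O')$. Let $w_n$ be divergence-free fields that vanish on the holes. Assume that $(\nabla w_n)(\rho_n\cdot)$ is bounded and $w_n(\rho_n\cdot)\rightharpoonup W$ in $L^2_{\rm loc}$. Testing the equation with $\phi(\cdot/\rho_n)w_n$ gives
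\begin{equation}\label{dc}
\int\phi\,(\nabla v_n\cdot\nabla w_n)(\rho_n\cdot)=\int(\phi F+\Pi_n\nabla\phi)\cdot w_n(\rho_n\cdot)+O(\rho_n^{-1})\longrightarrow\int\phi\,X\cdot W .
\end{equation}
This applies to $v_n$ itself. For $\xi\in\R^d$, tile space by $N$-blocks and let $w_n$ be the minimizer for $M_+(Q)\xi\cdot\xi$ on each of them. These fields are admissible as well, with $W=\xi$. On each block in $\rho_nO'$,
$$\fint_Q|\nabla w_n|^2\le KM_n\xi\cdot\xi,\qquad\fint_Q|\nabla(v_n-w_n)|^2\ge K^{-1}M_n\big((v_n)_Q-\xi\big)\cdot\big((v_n)_Q-\xi\big).$$
Expand the square, and sum over the blocks with the weight $\phi$. The rescaled blocks shrink to points. So \eqref{dc} and weak lower semicontinuity give, a.e.\ in $O'$ and for all $\xi$,
$$X\cdot U-2X\cdot\xi+KM\xi\cdot\xi\ge K^{-1}M(U-\xi)\cdot(U-\xi).$$
With $X'=X-K^{-1}MU$ this reads $X'\cdot U-2X'\cdot\xi+(K-K^{-1})M\xi\cdot\xi\ge0$. Hence $X'\cdot U\ge0$, and $(X'\cdot\xi)^2\le(K-K^{-1})(X'\cdot U)\,M\xi\cdot\xi$. If $X'=0$, take $M'=K^{-1}M$. Otherwise take $M'=K^{-1}M+X'\otimes X'/(X'\cdot U)$. In both cases $X=M'U$ and $K^{-1}M\le M'\le KM$.
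\end{proof}

For $r>0$, let $S_rG$ be the function equal to $[G]_Q$ on each cube $Q=r(k+Y)$, $k\in\Z^d$. The following theorem is the main step of the paper.

\begin{thm}\label{thm-app}
Assume \eqref{CK}, and let $2<q<2K/(K-1)$. There are $a$, $N_0$ and $r_0$, with $r_0=\infty$ if $\Omega=\R^d$, such that for every $\delta\in(0,1)$ there is $\ell\ge1$ with the following property. Let $B$ be a ball of radius $r\in[\ell\sigma,r_0]$. Let $(v,\pi)$ solve the homogeneous Stokes equations in $aB\cap\Oe$, with $v=0$ in $aB\setminus\Oe$. Then $S_{\ell\sigma}\nabla v\le G_1+G_2$ on $B$, where
$$[G_1]_{q,B}\le N_0[\nabla v]_{aB},\qquad[G_2]_B\le\delta[\nabla v]_{aB}.$$
The numbers $a,N_0,r_0$ depend only on $q,K,N$ and the geometry, and $\ell$ depends also on $\delta$.
\end{thm}

\begin{proof}
Rescale so that $\sigma=1$, and normalize $[\nabla v]_{aB}=1$. In this proof $\|\cdot\|_E$ stands for $r^{-d/2}\|\cdot\|_{L^2(E)}$, and implicit constants do not depend on $\delta$. It is enough to obtain $[G_2]_B\lesssim\delta$. We may assume that $(1+2\sqrt d)B$ meets $\Omega$.

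\emph{Step 1: coordinates.} Fix $K'>K$ with $q<2K'/(K'-1)$. Let $\Phi$ be the linear map $M^{1/2}$, followed by a rigid motion and, if $B$ is near $\partial\Omega$, by the usual flattening of a graph. It has constant Jacobian. Put $D_j=\Phi^{-1}(B(0,jR))$. If $a$ is large and $r_0$ is small, we can choose $\Phi$ and $R\approx r$ so that:
\begin{itemize}
\item $(1+2\sqrt d)B\subset D_1$ and $D_4\subset\frac a2B$;
\item either $D_4\subset\Omega$, or $\Phi$ maps $D_4\cap\Omega$ onto a half ball;
\item $K'^{-1}I\le D\Phi\,A\,D\Phi^T\le K'I$ whenever $K^{-1}M^{-1}\le A\le KM^{-1}$.
\end{itemize}
The last property uses that $\partial\Omega$ is $C^1$. In the half-ball case, reflections are taken in the coordinates $\Phi$. In the other case, all mention of reflections and of $\partial\Omega$ is to be ignored.

Extend $\pi$ to $D_4$ by even reflection, and let $P=\zeta*\pi$. By \eqref{P}, and by Lemma \ref{lem-pr} on balls of radius $C$,
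\begin{equation}\label{vP}
\|v\|_{D_3}+\|\nabla P\|_{D_3}+\|\pi-P\|_{D_3}\lesssim1 .
\end{equation}
Let $Z=\mathbf 1_{D_3}(v,-\nabla P)$ and $Z_\rho=\zeta_\rho*Z$.

\emph{Step 2: nearly uniform flows.} There is $n=n(\delta)$ such that, if $\rho,m\ge n$ and $B(x,3\rho)\subset D_3\cap\Omega$, then
\begin{equation}\label{one}
\dist(Z_\rho(x),\mathcal C(M))\le\delta[\nabla v]_{B(x,2\rho)}+n\inf_{z\in\R^{2d}}[Z_{\rho/m}-z]_{B(x,\rho)} .
\end{equation}
Suppose not, and take a counterexample for each $n$. Translate $x$ to $0$, and normalize $[\nabla v]_{B(0,2\rho)}=1$. (If this quantity vanishes, then $Z_\rho(0)=0$.) Along a subsequence the matrices $M$ converge to some $M_\infty$. By Lemma \ref{lem-lim}, $Z(\rho\,\cdot)$ converges weakly in $L^2_{\rm loc}(B(0,2))$ to a function with values in $\mathcal C(M_\infty)$, and $Z_{\rho/m}(\rho\,\cdot)$ has the same weak limit. The left side of \eqref{one} is bounded, so the infimum tends to $0$. The limit is therefore constant in $B(0,1)$, and $Z_\rho(0)$ converges to this constant. Thus the left side tends to $0$, although it exceeds $\delta$.

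\emph{Step 3: choice of a scale.} Let $m\ge(n/\delta)^2$ be an integer. For every frequency $\xi$ we have $\sum_i|\hat\zeta(m^i\xi)-\hat\zeta(m^{i+1}\xi)|\le C$. So Plancherel's theorem and \eqref{vP} give $\sum_{i\ge0}\|Z_{m^i}-Z_{m^{i+1}}\|^2_{\R^d}\lesssim1$. Hence there is $\rho\in\{m,m^2,\dots,m^m\}$ with
\begin{equation}\label{pigeon}
\|Z_{\rho/m}-Z_{m\rho}\|_{\R^d}+\|Z_\rho-Z_{m\rho}\|_{\R^d}\lesssim m^{-1/2}\le\delta/n .
\end{equation}
We take $\ell=Cm^{m+1}/\delta$ with $C$ large. Then $Z_\rho=(\bar v,-\nabla\bar P)$ on $D_2$, where $\bar v=\zeta_\rho*v$ and $\bar P=\zeta_\rho*P$.

Let $\mathcal L=\{x\in D_2:\dist(x,\partial\Omega)\le3\rho\}$. The infimum in \eqref{one} is at most $[Z_{\rho/m}-Z_{m\rho}]_{B(x,\rho)}+C\rho[\nabla Z_{m\rho}]_{B(x,\rho)}$, and $\rho\|\nabla Z_{m\rho}\|_{\R^d}\lesssim m^{-1}$. Integrating the square of \eqref{one}, we find $\|\dist(Z_\rho,\mathcal C(M))\|_{(D_2\cap\Omega)\setminus\mathcal L}\lesssim\delta$. On $\mathcal L$ we use $|Z_{m\rho}|^2\le\zeta_{m\rho}*|Z|^2$ and $\zeta_{m\rho}*\mathbf 1_{\mathcal L}\lesssim m^{-1}$. With \eqref{pigeon}, they give $\|Z_\rho\|_{\mathcal L}\lesssim\delta$. Note that $0\in\mathcal C(M)$, and that $\bar v=0$ on $D_2\setminus(\Omega\cup\mathcal L)$. It follows that there is a measurable symmetric $A(x)$, with $K^{-1}M^{-1}\le A\le KM^{-1}$, such that
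\begin{equation}\label{near}
\|\bar v+A\nabla\bar P\|_{D_2\cap\Omega}+\|\bar v\|_{D_2\setminus\Omega}\lesssim\delta .
\end{equation}

\emph{Step 4: a solution of Darcy's law.} Let $P_1\in H_0^1(D_2)$ be the even function such that
$$\int_{D_2\cap\Omega}A\nabla P_1\cdot\nabla\phi=\int_{D_2\cap\Omega}A\nabla\bar P\cdot\nabla\phi\qquad\text{for all even }\phi\in H_0^1(D_2).$$
Since $\int_{D_2}\bar v\cdot\nabla\phi=0$, \eqref{near} gives $\|\nabla P_1\|_{D_2}\lesssim\delta$. Let $P_0$ be the even extension of $\bar P-P_1$ from $D_2\cap\Omega$ to $D_2$. Then $P_0\circ\Phi^{-1}$ solves a homogeneous equation in $B(0,2R)$, with a symmetric coefficient between $K'^{-1}I$ and $K'I$. By \eqref{M-2}, $[\nabla P_0]_{q,D_1}\lesssim1$.

\emph{Step 5: from the pressure to the energy.} Let $Q$ be a grid cube of side $\ell$ that meets $B$. Take $\chi\in C_0^\infty(2Q)$ with $\chi=1$ on $Q$ and $|\nabla\chi|\lesssim\ell^{-1}$. Testing with $\chi^2v$ gives, for any constant $c$,
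$$\int|\nabla(\chi v)|^2=\int|v|^2|\nabla\chi|^2+2\int(\pi-c)\,\chi v\cdot\nabla\chi .$$
By \eqref{P}, $\int|\chi v|^2\lesssim\int|\nabla(\chi v)|^2$. Hence $[\nabla v]_Q\lesssim\ell^{-1}[v]_{2Q}+\ell^{-1}[(\pi-c)\mathbf 1_\Omega]_{2Q}$. In $\Omega$ we have $\pi=P_0+P_1+(\pi-\bar P)$. Taking $c=(P_0+P_1)_{2Q}$, we obtain
$$[\nabla v]_Q\le C[\nabla P_0]_{2Q}+C\big[\,|\nabla P_1|+\ell^{-1}|v|+\ell^{-1}|\pi-\bar P|\,\big]_{2Q}.$$
Define $G_1$ and $G_2$ on $Q$ by these two terms. Step 4 gives $[G_1]_{q,B}\lesssim1$. By \eqref{vP}, $\|\pi-\bar P\|_{D_1}\lesssim\rho\le\delta\ell$, and so $[G_2]_B\lesssim\delta$.
\end{proof}

\section{Large-scale estimates}

For $p\ge2$ and $r\le r'$ we have the elementary inequalities
\begin{equation}\label{S}
\|S_{r'}G\|_p\lesssim\|S_rG\|_p\lesssim(r'/r)^{\frac d2}\|S_{r'}G\|_p,\qquad
\|S_rG\|_p\le\min\big(\|G\|_p,\ r^{\frac dp-\frac d2}\|G\|_2\big).
\end{equation}

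\begin{lemma}\label{lem-RV}
Let $2<p<q<\infty$ and $a,N_0\ge1$. There is $\delta=\delta(d,p,q,a,N_0)>0$ with the following property. Let $G,g\in L^2(\R^d)$ and $r_1\le r_2<\infty$. Suppose that on each ball $B$ with radius in $[r_1,r_2]$ we have $S_{r_1}G\le G_1+G_2$, where
\begin{equation}\label{split}
[G_1]_{q,B}\le N_0[G]_{aB}+N_1[g]_{aB},\qquad[G_2]_B\le\delta[G]_{aB}+N_1[g]_{aB}.
\end{equation}
Then $\|S_{r_1}G\|_p\le C(\|S_{r_2}G\|_p+\|S_{r_1}g\|_p)$, with $C$ independent of $r_1$ and $r_2$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 4.2.3]{SB}. It states that $[\mathcal G]_{p,B_0}\lesssim[\mathcal G]_{4B_0}+[\mathfrak g]_{p,4B_0}$, provided that for each ball $B\subset2B_0$ with $|B|\le c|B_0|$ the function $\mathcal G$ splits on $2B$ as in \eqref{split}, with small $\delta$ and with the averages of $\mathcal G$ and $\mathfrak g$ over $4B$ on the right.

Take $\mathcal G=S_{r_1}G$, $\mathfrak g=N_1S_{r_1}g$, and $B_0$ of radius $r_2$. If the radius $r$ of $B$ is at most $2adr_1$, then $\sup_{2B}\mathcal G\lesssim[\mathcal G]_{4B}$ and no splitting is needed. Otherwise cover $2B$ by boundedly many balls of radius $r/(2a)$, and use the hypothesis. Finally, sum over balls $B_0$ that cover $\R^d$ with bounded overlap.
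\end{proof}

\begin{thm}\label{thm-L}
Under the assumptions of Theorem \ref{main-1}, the solution of \eqref{DP} satisfies
$$\|S_\e\D u\|_p+s^{-1}\|S_\e u\|_p\lesssim\|f\|_p+s\|F\|_p .$$
\end{thm}

\begin{proof}
Put $G=|\D u|$, $g=|f|+s|F|$ and $\mathcal N(r)=\|S_rG\|_p$. The energy estimate reads $\|G\|_2\lesssim\|g\|_2$. By \eqref{S}, $\mathcal N(r)$ is finite and tends to $0$ as $r\to\infty$, and its values at comparable scales are comparable. If $\Omega$ is bounded, then
\begin{equation}\label{top}
\mathcal N(1)\lesssim\|g\|_2\lesssim\|g\|_p .
\end{equation}
Fix $q>p$, with $q<2K/(K-1)$ in case (b). For a ball $B$ of radius $r$, let $\hat B=(1+\sqrt d)B$. It contains every grid cube of side at most $r$ that meets $B$.

\emph{Step 1: from $\e$ to $s$.} We show that
\begin{equation}\label{step1}
\mathcal N(\e)+s^{-1}\|S_\e u\|_p\lesssim\mathcal N(s)+\|g\|_p .
\end{equation}
By \eqref{P}, $\|S_su\|_p\lesssim s\,\mathcal N(s)$. The difference $|u-\zeta_\rho*u|$ is bounded by an average of translates of $\rho|\nabla u|$. Hence, for $\e\le\rho\le s$,
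\begin{equation}\label{interp}
\|S_\e u\|_p\lesssim\rho\,\mathcal N(\e)+\|S_\rho u\|_p\lesssim\rho\,\mathcal N(\e)+(s/\rho)^{\frac d2}s\,\mathcal N(s).
\end{equation}
If $s/\e$ is bounded, \eqref{step1} follows from this and \eqref{S}. So we may assume that $s/\e$ is as large as we wish, which makes $\eta$ small.

Let $B$ have radius $r\in[\e,\delta's]$, with $\delta'$ small. Let $Q\supset2\hat B$ be a block of side comparable to $r$. Let $h$ solve the homogeneous system in the unperforated set $Q\cap\Omega$, with $h-u\in V(Q\cap\Omega)$. Then $[\D h]_Q\le[G]_Q$, and Lemma \ref{lem-reg} gives $[\D h]_{q,\hat B}\lesssim[G]_Q$. In each cell $Y_k\subset Q\cap\Omega$ apply the same lemma with exponent $2d$. Together with \eqref{pot} and \eqref{E-est}, it gives
$$[\D E_kh]_{Y_k}\lesssim(\eta^{1/2}+\e/\sigma)[\D h]_{Y_k}+\sigma^{-1}[h]_{Y_k}.$$
The field $u-h+\sum E_kh$, summed over these cells, lies in $V(Q\cap\Oe)$. Use it as a test function for both $u$ and $h$. Since $[h]_Q\le[u]_Q+Cr[G]_Q$, we get
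$$[\D(u-h)]_Q\lesssim(\eta^{1/2}+\delta')[G]_Q+\big[g+s^{-1}|u|\big]_Q .$$
So Lemma \ref{lem-RV} applies with $G_1=S_\e\D h$ and $G_2=S_\e\D(u-h)$. It yields $\mathcal N(\e)\lesssim\mathcal N(s)+\|g\|_p+s^{-1}\|S_\e u\|_p$. Now use \eqref{interp}, with $\rho$ a small multiple of $s$, and absorb. This proves \eqref{step1}. If $s\neq\sigma$, then $s=1$ and \eqref{top} finishes the proof. From now on $s=\sigma$.

\emph{Step 2: above $\tau=(1+\gamma)^{1/2}\sigma$.} Let $\gamma<\infty$, and let $B$ have radius $r\ge L\tau$. Test with $\chi^2u$, where $\chi\in C_0^\infty(2\hat B)$ equals $1$ on $\hat B$. By \eqref{P},
$$[G]_{\hat B}^2\lesssim(1+\gamma)r^{-2}[u]_{2\hat B}^2+[f]^2_{2\hat B}+[F]_{2\hat B}[u]_{2\hat B}\lesssim L^{-2}[G]^2_{4\hat B}+L^2[g]^2_{4\hat B}.$$
Take $L$ large. Apply Lemma \ref{lem-RV} with $G_1=0$ and $r_1=L\tau$, and let $r_2\to\infty$. We obtain
\begin{equation}\label{step2}
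\mathcal N(\tau)\lesssim\|g\|_p .
\end{equation}
If $\gamma$ is bounded, then $\tau\approx\sigma$ and we are done. This settles case (a), and in case (b) we may assume that $\gamma\ge1$.

\emph{Step 3: from $\sigma$ to $\tau$.} Let $a,r_0,\ell$ be given by Theorem \ref{thm-app} for a small $\delta'$. Put $r_2=\min(\delta'\tau,r_0,c\,r_\Omega)$, with $c$ small. If this is infinite, take any large $r_2$ and let $r_2\to\infty$ at the end. In view of \eqref{top} and \eqref{step2}, it suffices to show that $\mathcal N(\sigma)\lesssim\mathcal N(r_2)+\|g\|_p$. By \eqref{S} we may assume that $r_2\ge\ell\sigma$. Let $B$ have radius $r\in[\ell\sigma,r_2]$, and suppose that $\hat B$ meets $\Omega$.

We first remove the divergence. Solve $\dv\psi=\dv u$ in $2aB$, with $\psi\in H_0^1(\Omega)$ and $\|\nabla\psi\|_2+r^{-1}\|\psi\|_2\lesssim\|\dv u\|_{L^2(2aB)}$. This is done in a larger ball or coordinate cylinder, with the compensating mass placed outside $2aB$. If $\gamma=\infty$, take $\psi=0$. Since $\dv u=0$ in the holes, \eqref{E-div} shows that $u-\Rs\psi$ is divergence-free in $aB$. By \eqref{R-est},
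$$[\nabla\Rs\psi]_{aB}\lesssim(r/\sigma)\gamma^{-1/2}[G]_{2aB}\lesssim\delta'[G]_{2aB}.$$
Let $v$ solve the homogeneous Stokes equations in $aB\cap\Oe$ with the boundary values of $u-\Rs\psi$. Testing both equations with the divergence-free field $u-\Rs\psi-v$ gives
$$[\nabla(u-v)]_{aB}\lesssim\delta'[G]_{2aB}+[g]_{aB}.$$
So Theorem \ref{thm-app}, applied to $v$, splits $S_{\ell\sigma}\nabla u$ as in \eqref{split}, with $C\delta'$ in place of $\delta$.

If $\gamma<\infty$, we must also split $\gamma^{1/2}|\dv u|$. It equals $\gamma^{-1/2}|\pi|$ in $\Oe$, where $\pi=-\gamma\dv u$. By Lemma \ref{lem-pr} there is a constant $c$ with
$$\gamma^{-1/2}[(\pi-c)\mathbf 1_\Omega]_{2\hat B}\lesssim\delta'[G+g]_{2a_0\hat B}.$$
Since $|2\hat B\cap\Oe|\gtrsim r^d$, it follows that $\gamma^{-1/2}|c|\lesssim[G+g]_{2a_0\hat B}$. We put $\gamma^{-1/2}|c|$ into $G_1$ and the rest into $G_2$. The bound for $G_1$ does not depend on $\delta'$. So for small $\delta'$ Lemma \ref{lem-RV} gives $\mathcal N(\ell\sigma)\lesssim\mathcal N(r_2)+\|g\|_p$, and \eqref{S} completes the proof.
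\end{proof}

\section{Estimates of $u$ and $\nabla u$}

\begin{proof}[Proof of Theorem \ref{main-1}]
\emph{Upper bounds.} Sum the $p$-th powers of \eqref{cell-1} and \eqref{cell-2} over all cells. Theorem \ref{thm-L} and $\e\le s$ give
$$\|\nabla u\|_p\lesssim\Theta_p(\|f\|_p+s\|F\|_p)+\lambda_p\|f\|_p,\qquad\|u\|_p\lesssim s(\|f\|_p+s\|F\|_p).$$

\emph{Lower bounds.} Let $R=C_1\e+c_1s$, with $C_1$ large and $c_1$ small. Then $R\approx s$, and $\Omega$ contains a ball $B(x_0,2R)$ if $\e_0$ is small. Fix a skew-symmetric matrix field $\Psi\in C_0^\infty(B(0,1))$ with $\dv\Psi\not\equiv0$. Put $f_0=R\,\Psi((x-x_0)/R)$ and $F_0=\dv f_0$. The data $(F,f)=(F_0,0)$ and $(F,f)=(0,f_0)$ have the same solution $u$, and $\|F_0\|_p+s^{-1}\|f_0\|_p\lesssim R^{d/p}$.

The field $v=\Rs F_0$ is divergence-free, and $\|\nabla v\|_2^2\lesssim s^{-2}R^d$ by \eqref{R-est}. Each $E_kF_0$ is divergence-free and lies in $H_0^1(Y_k)$, so it has mean zero. Hence
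$$\int F_0\cdot v=\int|F_0|^2-\sum_k\int\big(F_0-(F_0)_{Y_k}\big)\cdot E_kF_0\ge(c-C\e/R)R^d\gtrsim R^d .$$
By \eqref{weak} and the Cauchy--Schwarz inequality,
$$-\int f_0\cdot\nabla u=\int F_0\cdot u=\|\D u\|_2^2\ge\Big(\int F_0\cdot v\Big)^2\|\nabla v\|_2^{-2}\gtrsim s^2R^d .$$
H\"older's inequality now gives
\begin{equation}\label{low}
\|u\|_p\ge\|S_\e u\|_p\gtrsim s^2R^{d/p},\qquad\|\nabla u\|_p\gtrsim sR^{d/p}.
\end{equation}
Thus $D_p\gtrsim s^2$ and $C_p\gtrsim s$. Next, sum \eqref{cell-1} for the data $(F_0,0)$, and use Theorem \ref{thm-L} and \eqref{low}. We get
$$\beta_p\frac s\e\,sR^{d/p}\lesssim\|\nabla u\|_p+\beta_p\,sR^{d/p}.$$
If $s/\e$ is large, the last term is absorbed. Otherwise, for small $\e_0$, we have $s=\sigma$ and $\eta\gtrsim1$, so that $\Theta_p\approx1$. In both cases $\|\nabla u\|_p\gtrsim\Theta_psR^{d/p}$. Hence $B_p\gtrsim s\Theta_p$ and $A_p\gtrsim\Theta_p$.

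It remains to show that $A_d\gtrsim\lambda_d$ when $d\ge3$ and $\eta\le\eta_1$. Use the coordinates of a cell $Y_k\subset\Omega$. Let $|\xi|=1$, $F=0$ and $f=-\nabla h_\xi$, with $h_\xi$ from \eqref{hxi}. Then $\|f\|_d\lesssim1/\lambda_d$. Let $u$ be the solution. The field $w=h_\xi-u$ is orthogonal to $V(\Oe)$, and $w-E_k'\xi\in V(\Oe)$. Since $w=\xi$ on $H_k$, Sobolev's inequality and \eqref{E'} give
$$\eta^{d-2}\lesssim\|\D w\|_2^2=\int\nabla w\cdot\nabla E_k'\xi=-\int_{Y_k'}\nabla u\cdot\nabla E_k'\xi\lesssim\eta^{d-2}\|\nabla u\|_d .$$
So $\|\nabla u\|_d\gtrsim1$, as required.
\end{proof}

\section{Bounds for the contrast}\label{sec-C}

\begin{proof}[Proof of Theorem \ref{main-2}]
Let $\e=1$ and $|\xi|=1$. Part (i) is \eqref{M-size}.

For (ii) and (iii) we first show that, as $\eta\to0$ and uniformly in $k$,
\begin{equation}\label{cap}
\capa(\eta T_k,B(0,\tfrac14))-o(\kappa^2)I\le M_-(Y_k)\le M_+(Y_k)\le\capa(\eta T_k,B(0,\tfrac14)).
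\end{equation}
The last inequality is seen by taking $v=\xi-w$. For the first, let $v$ be the minimizer for $M_-(Y_k)\xi\cdot\xi$ in cell coordinates, and fix an integer $J$. For small $\eta$ the annuli $\{2^{-j-1}<|x|<2^{-j}\}$, $2\le j\le J+1$, surround the hole. One of them carries energy at most $C\kappa^2/J$, and the mean $\xi'$ of $v$ over it satisfies $|\xi'-\xi|\le C_J\kappa$. Cut $v-\xi'$ off in this annulus, and correct the divergence there. The new field equals $v$ inside the annulus and $\xi'$ outside it, and its energy is at most $M_-(Y_k)\xi\cdot\xi+C\kappa^2/J$. Let $\eta\to0$ and then $J\to\infty$. This proves \eqref{cap}.

If $d=2$, the classical solution for concentric discs gives
$$\capa\big(\overline{B(0,r)},B(0,tr)\big)=4\pi\Big(\ln t-\frac{t^2-1}{t^2+1}\Big)^{-1}I.$$
Since $B(0,c_0)\subset T_k\subset B(0,1)$, we get $M_\pm(Y_k)=4\pi\kappa^2I+o(\kappa^2)$. This is (ii).

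If $d\ge3$, then $\capa(\eta T_k,B(0,\frac14))\ge\kappa^2\capa(T_k,\R^d)$. Conversely, let $w$ be a near minimizer for $\capa(\eta T_k,\R^d)\xi\cdot\xi$. By Sobolev's inequality, the mean of $\xi-w$ over the cell is $\xi+O(\kappa)$. So $M_-(Y_k)\le\kappa^2\capa(T_k,\R^d)+o(\kappa^2)I$. With \eqref{cap},
\begin{equation}\label{asym}
M_\pm(Y_k)=\kappa^2\capa(T_k,\R^d)+o(\kappa^2).
\end{equation}
For an $N$-block $Q$, gluing shows that $M_+(Q)$ is at most the average of the $M_+(Y_k)$. The minimizer for $M_-(Q)\xi\cdot\xi$ has cell means within $C_N\kappa$ of $\xi$. So $M_-(Q)$ is at least the average of the $M_-(Y_k)$, up to $o(\kappa^2)$. This gives (iii).

For (iv), note that \eqref{CK} with $N=1$ implies \eqref{CK} with every $N$, by gluing and Jensen's inequality. So by (ii) and (iii) we may assume that $\eta\ge\eta_0(K)$, and constants may depend on $\eta_0$. Let $v_\xi$ minimize the energy per cell among periodic divergence-free fields that have mean $\xi$ and vanish on the holes. Write the minimum as $M_{\rm per}\xi\cdot\xi$. Then $M_-(Y_k)\le M_{\rm per}\le M_+(Y_k)$. Outside the holes $-\Delta v_\xi+\nabla\pi_\xi=M_{\rm per}\xi$, with a periodic pressure bounded in $L^2(Y)$. It is enough to show that
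\begin{equation}\label{per}
M_\pm(Q)=M_{\rm per}+O(N^{-1/4})\qquad\text{for $N$-blocks }Q .
\end{equation}

Take $\chi\in C_0^\infty(Q)$, $0\le\chi\le1$, equal to $1$ outside a boundary layer of width $N^{1/2}$, with $|\nabla\chi|+|\nabla^2\chi|\lesssim N^{-1/2}$. Let $v$ be the minimizer for $M_-(Q)\xi\cdot\xi$. Test the equation for $v_\xi$ with $\chi v$. Since $[v]_Q\lesssim1$,
$$\fint_Q\chi\nabla v_\xi\cdot\nabla v=M_{\rm per}\xi\cdot\fint_Q\chi v+O(N^{-1/2})=M_{\rm per}\xi\cdot\xi+O(N^{-1/4}).$$
The Cauchy--Schwarz inequality gives the lower bound for $M_-(Q)$. For the upper bound, write $v_\xi-\xi=\dv\Psi$, with $\Psi$ periodic, skew-symmetric and bounded in $H^2(Y)$. Let $\psi=\xi+\dv(\chi\Psi)$, and subtract $E_k\psi$ in each cell where $\chi\not\equiv1$. The result is a competitor for $M_+(Q)\xi\cdot\xi$, with mean energy $M_{\rm per}\xi\cdot\xi+O(N^{-1/2})$.
\end{proof}

\section{Sharpness of the range of $p$}

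We use the following theorem of Astala, Faraco and Sz\'ekelyhidi \cite{AFS}. For each $K>1$ there are a measurable function $a$ on the unit disc, with values in $\{K^{-1},K\}$, and an $H^1$ solution of $\dv(a\nabla P)=0$, such that $\nabla P$ lies in $L^{2K/(K-1)}$ on no subdisc. Adding variables on which $a$ and $P$ do not depend gives such an example in every dimension.

\begin{proof}[Proof of Theorem \ref{main-3}]
By scaling we may assume that $\sigma=1$. For the periodic array with $T_k=\overline{B(0,b)}$, cubic symmetry gives $M_{\rm per}=m(b)I$, and $m$ is nondecreasing. Put $m_i=m(b_i)$ and $K_*=(m_2/m_1)^{1/2}$.

The matrices $M_\pm(Q)$ increase with the holes. So \eqref{per} shows that, for any arrangement of the two radii,
$$m_1I-o(1)\le M_-(Q)\le M_+(Q)\le m_2I+o(1)\qquad\text{as }N\to\infty.$$
Hence $K\le K_*$. By Theorem \ref{main-1} and the energy estimate, the four constants are finite when $|\frac12-\frac1p|<\frac1{2K}$. We shall show that they are infinite when $|\frac12-\frac1p|\ge\frac1{2K_*}$. This also proves that $K=K_*$.

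It is enough to treat $D_p$. Indeed, with constants that may now depend on $\eta$, Poincar\'e's inequality gives $D_p\le CB_p$ and $C_p\le CA_p$. Also $D_p\le CC_p$, because any $F$ equals $\dv f$ outside the holes for some $f$ with $\|f\|_p\le C\|F\|_p$ and $\|f\|_2\le C\|F\|_2$. To see this, solve $\dv f=F-c_k\mathbf 1_{H_k}$ in each cell, with $c_k$ chosen to make the mean zero. By duality we may assume that $p\ge2K_*/(K_*-1)$.

Suppose that $D_p<\infty$. Let $a:\R^d\to\{1/m_1,1/m_2\}$ and $F:\R^d\to\R^d$ be constant on the cubes of some grid, with $F$ compactly supported. For $|k|\le n^2$, give the hole with index $k$ the radius $b_i$ when $a(\e k/n)=1/m_i$. This finite pattern occurs around the origin in some translate $\omega_n$ of our domain. Let $v_n$ be the Stokes solution in $\omega_n$ with force $F(\cdot/n)$. Then
$$\|v_n(n\,\cdot)\|_2+\|(\nabla v_n)(n\,\cdot)\|_2\le C\|F\|_2,\qquad\|v_n(n\,\cdot)\|_p\le D_p\|F\|_p .$$
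Apply Lemma \ref{lem-lim} with $\rho_n=n$. Over a compact subset of an open grid cube, all the holes have the same radius once $n$ is large. By \eqref{per}, the second part of the lemma applies there with $M=m_iI$ and with constants in \eqref{CK} arbitrarily close to $1$. So the limit satisfies
$$U=a(F-\nabla\Pi),\qquad\dv U=0,\qquad U\in L^2(\R^d),\qquad\|U\|_p\le D_p\|F\|_p .$$
Thus the energy solution of $\dv(a\nabla\Pi)=\dv(aF)$ satisfies $\|\nabla\Pi\|_p\le(1+m_2D_p)\|F\|_p$. Energy solutions converge in $\dot H^1$ when the coefficients converge a.e.\ and the data converge in $L^2$. So this bound extends to all measurable $a$ with values in $\{1/m_1,1/m_2\}$, and to all $F\in L^2\cap L^p$. By the last statement of Lemma \ref{lem-M}, every local solution of $\dv(a\nabla P)=0$ then has $\nabla P\in L^p_{\rm loc}$. Since $m_2/m_1=K_*^2$, this contradicts \cite{AFS}.

It remains to discuss the values of $K$. The function $m$ is left continuous by weak compactness. It is right continuous because divergence-free fields that vanish near a closed ball are dense among those that vanish on it. By \eqref{M-size}, applied with $4b\eta$ in place of $\eta$ and with $\e$ fixed, $m(b)\to0$ as $b\to0$. So with $b_2=\frac14$ every $K>1$ occurs. Finally, let the radii be fixed and $\eta\to0$. Since $M_-(Y_k)\le M_{\rm per}\le M_+(Y_k)$, the asymptotics of Section \ref{sec-C} give $m_2/m_1\to(b_2/b_1)^{d-2}$.
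\end{proof}

\end{document}
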